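# A Short Proof for $t$-Values of Least Squares over Projected Data

Claude

*Autonomous unpublished manuscript*

## Abstract

A Gaussian Johnson–Lindenstrauss projection lets a curator release regression data under differential privacy, and an analyst can then run Ordinary Least Squares (OLS) on the release. Sheffet showed that the resulting $t$-value is useful for inference. With $n$ observations, $p$ features and $r$ projected rows, its density is with high probability sandwiched between two rescalings of the $T_{r-p}$ density, at a cost of $\exp(\frac{r-p}{n-p})$. We give a short, self-contained proof of this theorem. First, we obtain the exact distribution of the $t$-value by multiplying two $2\times2$ triangular matrices. Secondly, we bound the failure probability with one application of Markov's inequality. The proof gives an explicit constant and a slightly better upper bound, for every $n>p$. Lastly, in a separate argument, we show that for $p<r<n$ the same bounds hold with no failure probability at all.

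## 1 Introduction

Data analysts often fit a linear model in order to decide whether a feature is related to an outcome. In OLS this decision rests on the *$t$-value*: the error of an estimated coefficient, divided by its estimated standard deviation. Under Gaussian noise the $t$-value has a known distribution, from which confidence intervals and hypothesis tests follow.

When the data are sensitive, the analyst may see only a random projection of them. Such a projection approximately preserves the regressor (Sarlós, 2006), and on well-spread data it is differentially private (Blocki et al., 2012). The main theorem of Sheffet (2017, Section 3) says that it also approximately preserves the form of the $t$-test. In this work we give a simpler proof of that theorem.

**The Algorithm.** Sheffet's algorithm runs a noisy test on the least singular value of the data matrix $A=[X;\mathbf y]$. If the test passes, it leaves $A$ unaltered and outputs $RA$, where $R$ has i.i.d. standard Gaussian entries. The theorem concerns this output. We do not revisit the privacy analysis.

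**Our Contribution and Organization.** The original proof conditions a matrix Gaussian on $RX$ and passes through an intermediate noise model. It establishes independence by a covariance computation, and transfers a comparison of Gaussian densities to the $t$-value by integration. It ends with two concentration bounds, one of them an imported estimate for the inverse of a Wishart matrix.

Our proof needs none of these steps. It rests on two observations. A $t$-value is a ratio of two entries in the corner of a Gram–Schmidt triangular factor. Projecting the data multiplies this factor by an independent one. Multiplying the corners shows that the projected $t$-value is distributed exactly as

$$
\sqrt{1+\chi^2_{r-p+1}\big/\chi^2_{n-p}}\;\cdot\;T_{r-p},
$$

with the three variables independent. The theorem then amounts to a tail bound on the first factor.

Section 2 proves the two elementary claims we use, and Section 3 states and proves the theorem. Appendix A removes the failure probability when $r<n$; the main proof does not depend on it.

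**Discussion.** We know of no earlier proof of the density bounds other than Sheffet's. From that proof we keep the idea of conditioning on $RX$ and the residual, and then comparing two scales.

The closest later works come from the literature on sketching. Ahfock et al. (2021) show that, for fixed data, the projected rows follow a Gaussian linear model. This gives exact intervals for the non-private *estimate* $\hat\beta_j$. Browne and Andrews (2023) use Wishart theory to write the projected estimator as a Gaussian scale mixture around the true $\boldsymbol\beta$, and treat its $t$-value as approximately $T$-distributed. The law displayed above can also be assembled from the result of Ahfock et al., the distribution theory of OLS, and the law of a diagonal entry of an inverse Wishart matrix. Here one elementary claim about a Gaussian vector (Claim 2.2) supplies all of the distribution theory. Pivots of a similar mixture form appear in the work of Klein and Sinha (2015) on synthetic data.

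The tool itself is classical. Claim 2.2 is the one-column step of Bartlett's (1933) decomposition. Its use for the sample correlation coefficient goes back to Elfving (1947), Wijsman (1959) and Ruben (1966), and our Equation (3) is Ruben's representation with a random population correlation. Our contribution is to treat the noise and the projection together by this device, and to derive the density bounds from it.

## 2 Preliminaries and OLS Background

**Notation.** Vectors are bold, and $[N_0;\mathbf v]$ is the matrix $N_0$ with the column $\mathbf v$ appended. A matrix $N$ of full column rank has a unique Gram–Schmidt factorization $N=Q\Delta$, where $Q$ has orthonormal columns and $\Delta$ is upper triangular with positive diagonal. We call $\Delta$ the *triangular factor* of $N$, and its bottom-right $2\times 2$ block the *corner* $K(N)$.

**Distributions.** If $Z\sim\mathcal N(0,1)$ and $W\sim\chi^2_k$ are independent, then $Z/\sqrt{W/k}$ has the $T_k$-distribution. Its density $f_k(x)=C_k(1+x^2/k)^{-(k+1)/2}$ decreases in $|x|$. We also use $\mathbb E\,e^{\theta W}=(1-2\theta)^{-k/2}$ for $\theta<1/2$.

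**Background on OLS.** We fix $X\in\mathbb R^{n\times p}$ of full column rank with $n>p$. The labels are $\mathbf y=X\boldsymbol\beta+\mathbf e$, where $\mathbf e\sim\mathcal N(\mathbf 0,\sigma^2I_n)$ and $\sigma>0$. The residual $\boldsymbol\zeta$ is the component of $\mathbf y$, equivalently of $\mathbf e$, orthogonal to the columns of $X$.

Our first claim says that the corner holds every ingredient of a $t$-value.

**Claim 2.1.** *Let $N=[N_0;\mathbf v]$ have $p+1$ linearly independent columns, and let $K(N)=\begin{pmatrix}d&b\\0&s\end{pmatrix}$. In the least squares regression of $\mathbf v$ on $N_0$, the last coefficient is $b/d$ and the residual has length $s$. Also, $(N_0^{\mathsf T}N_0)^{-1}_{p,p}=1/d^2$.*

*Proof.* Write the triangular factor as $\begin{pmatrix}D&\mathbf b\\0&s\end{pmatrix}$. Then $\|\mathbf v-N_0\mathbf z\|^2=\|\mathbf b-D\mathbf z\|^2+s^2$, which is minimized at $\mathbf z=D^{-1}\mathbf b$. Moreover $(N_0^{\mathsf T}N_0)^{-1}=D^{-1}(D^{-1})^{\mathsf T}$. The claim follows because the last row of $D^{-1}$ is $(0,\dots,0,1/d)$. ∎

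Our second claim describes the effect of appending a Gaussian column.

**Claim 2.2.** *Let $N_0$ be a $q\times i$ matrix of full column rank, $0\le i<q$, and let $\mathbf g\sim\mathcal N(\mathbf 0,I_q)$ be independent of $N_0$. Almost surely $[N_0;\mathbf g]$ has full column rank. The last column of its triangular factor is independent of $N_0$ and has independent entries: $i$ standard Gaussians, followed by the square root of a $\chi^2_{q-i}$ variable.*

*Proof.* Fix $N_0$ and extend its Gram–Schmidt basis to an orthonormal basis of $\mathbb R^q$. The coordinates $g_1,\dots,g_q$ of $\mathbf g$ in this basis are i.i.d. standard Gaussians. The column in question is $\big(g_1,\dots,g_i,\sqrt{g_{i+1}^2+\dots+g_q^2}\big)$. Its last entry is almost surely positive, and its law does not depend on $N_0$. ∎

## 3 OLS over Projected Data

Let $r>p$, and let $R$ be an $r\times n$ matrix of i.i.d. standard Gaussians, independent of $\mathbf e$. The analyst sees $M=RX$ and $R\mathbf y$. Throughout, we denote

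$$
k=r-p,\qquad m=n-p,\qquad a=k/m .
$$

The estimators and the $t$-value are those of Sheffet (2017):

$$
\tilde{\boldsymbol\beta}=(M^{\mathsf T}M)^{-1}M^{\mathsf T}R\mathbf y,\qquad
\tilde\sigma^2=\frac{\|R\mathbf y-M\tilde{\boldsymbol\beta}\|^2}{k},\qquad
\tilde t(\beta_j)=\frac{\tilde\beta_j-\beta_j}{\tilde\sigma\sqrt{(M^{\mathsf T}M)^{-1}_{j,j}}}.
$$

As in the original proof, assuming that the matrix is unaltered means that we analyze $RA$ with $\mathbf e$ drawn from its Gaussian law. (If the algorithm's test fails with probability $\eta$, conditioning on its success changes the probability of any event by at most $\eta$.)

**Theorem 3.1.** *Fix $\nu\in(0,1/2)$, $r\ge p+10\ln(1/\nu)$ and a coordinate $j$. Let $\mathcal D$ be the distribution of $\tilde t(\beta_j)$ given $M$ and $\|\boldsymbol\zeta\|$. With probability at least $1-\nu$ over $M$ and $\|\boldsymbol\zeta\|$,*

$$
e^{-a}f_k(x)\;\le\;\mathsf{PDF}_{\mathcal D}(x)\;\le\;f_k(e^{-a}x)\qquad\text{for all }x\in\mathbb R. \tag{1}
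$$

Sheffet's theorem asks for $r=p+\Omega(\ln(1/\nu))$ and has the larger upper bound $e^af_k(e^{-a}x)$, so it follows from Theorem 3.1. By averaging, (1) also holds if we condition only on the good event. The original concentration step additionally requires $n\ge p+\Omega(\ln(1/\nu))$, which we do not need.

The proof also yields a confidence interval that uses the ordinary $T_k$ quantile.

**Corollary 3.2.** *Fix $\alpha\in(0,1)$ and let $c_\alpha$ satisfy $\Pr[|T_k|>c_\alpha]=\alpha$. In the setting of Theorem 3.1, with probability at least $1-\nu$, the interval $\tilde\beta_j\pm e^ac_\alpha\tilde\sigma\sqrt{(M^{\mathsf T}M)^{-1}_{j,j}}$ contains $\beta_j$ with conditional probability at least $1-\alpha$.*

One may also ask about the law of the $t$-value with no conditioning at all. The next theorem, proved in Appendix A, says exactly when it obeys the same bounds.

**Theorem 3.3.** *If $p<r<n$, the unconditional density of $\tilde t(\beta_j)$ satisfies (1). If $r\ge n$, it violates the upper bound in (1) for large $|x|$, even with an extra factor of $e^a$.*

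### 3.1 Proof of Theorem 3.1

Reorder the features so that $j=p$.

**The exact distribution.** Factor $[X;\mathbf e]=Q\Delta$ and set $G=RQ$. For every fixed $\mathbf e$ the columns of $Q$ are orthonormal, so $G$ is an $r\times(p+1)$ matrix of i.i.d. standard Gaussians. In particular, $G$ is independent of $\mathbf e$. Factoring $G=Q'\Delta'$ gives

$$
[M;R\mathbf e]=RQ\Delta=Q'(\Delta'\Delta).
$$

So the triangular factor of $[M;R\mathbf e]$ is $\Delta'\Delta$, and its corner is $K(G)\,K([X;\mathbf e])$. Apply Claim 2.2 to the last two columns of $G$ and to $\mathbf e/\sigma$. We get

$$
K([M;R\mathbf e])=
\begin{pmatrix}\sqrt U&Z'\\0&\sqrt W\end{pmatrix}
\begin{pmatrix}d&\sigma Z\\0&\sigma\sqrt V\end{pmatrix}
=\begin{pmatrix}d\sqrt U&\sigma(Z\sqrt U+Z'\sqrt V)\\0&\sigma\sqrt{VW}\end{pmatrix}, \tag{2}
$$

where $d>0$ is a constant and

$$
Z,Z'\sim\mathcal N(0,1),\qquad U\sim\chi^2_{k+1},\qquad V\sim\chi^2_m,\qquad W\sim\chi^2_k.
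$$

Let $G_0$ consist of the first $p$ columns of $G$, so that $U$ is a function of $G_0$. By the same claim and the independence of $G$ and $\mathbf e$, the five objects $G_0,Z',W,Z,V$ are mutually independent.

Since $R\mathbf y=M\boldsymbol\beta+R\mathbf e$, regressing $R\mathbf e$ on $M$ gives the coefficients $\tilde{\boldsymbol\beta}-\boldsymbol\beta$ and a residual of length $\tilde\sigma\sqrt k$. By Claim 2.1, $\tilde t(\beta_p)$ is therefore $\sqrt k$ times the ratio of the two entries in the last column of (2):

$$
\tilde t(\beta_p)=\frac{Z'+Z\sqrt{U/V}}{\sqrt{W/k}}. \tag{3}
$$

Now $\|\boldsymbol\zeta\|=\sigma\sqrt V$, and $M$ is $G_0$ times the fixed, invertible triangular factor of $X$. So conditioning on $(M,\|\boldsymbol\zeta\|)$ is the same as conditioning on $(G_0,V)$. Under this conditioning, the numerator in (3) is a centered Gaussian of variance $1+U/V$, independent of $W$. Hence

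$$
\mathcal D\text{ is the law of }S\cdot T_k\text{ with }S=\sqrt{1+U/V}\text{ held fixed},\qquad
\mathsf{PDF}_{\mathcal D}(x)=S^{-1}f_k(x/S). \tag{4}
$$

**Bounding the scale.** We always have $S\ge1$, and $f_k$ decreases in $|x|$. So (4) implies (1) whenever $S\le e^a$.

The remaining event is $U>\lambda V$, where $\lambda=e^{2a}-1$. The AM–GM inequality gives $1+\lambda/2=(1+e^{2a})/2\ge e^a$. By Markov's inequality and $am=k$,

$$
\Pr[U>\lambda V]\le\mathbb E\,e^{(U-\lambda V)/4}
=2^{(k+1)/2}(1+\lambda/2)^{-m/2}
\le\sqrt2\,(2/e)^{k/2}.
$$

Since $\frac12\ln(e/2)>0.15$ and $k\ge10\ln(1/\nu)$, this is at most $\sqrt2\,\nu^{3/2}\le\nu$. ∎

*Proof of Corollary 3.2.* When $S\le e^a$, (4) shows that the interval misses $\beta_j$ with conditional probability $\Pr[S|T_k|>e^ac_\alpha]\le\alpha$. ∎

## A Proof of Theorem 3.3

The derivation of (4) used only $r,n>p$. Averaging it, and writing $u=x^2/k$, we find that the unconditional density is

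$$
h(x)=\mathbb E\big[S^{-1}f_k(x/S)\big]=C_k\,\mathbb E\big[S^k(S^2+u)^{-(k+1)/2}\big]. \tag{5}
$$

We use the standard moments of the Beta distribution. For independent $V\sim\chi^2_m$ and $Y\sim\chi^2_\ell$,

$$
\mathbb E\Big(\frac V{V+Y}\Big)^{s}
=\frac{\Gamma(\frac m2+s)\,\Gamma(\frac{m+\ell}2)}{\Gamma(\frac m2)\,\Gamma(\frac{m+\ell}2+s)}
\qquad\text{if }s>-\tfrac m2, \tag{6}
$$

and the moment is infinite otherwise.

**The lower bound.** Since $S\ge1$, we have $h(x)\ge\mathbb E[S^{-1}]\,f_k(x)$. Recall that $S^{-1}=\sqrt{V/(V+U)}$ with $U\sim\chi^2_{k+1}$. Adding an independent $\chi^2_{k-1}$ variable to $U$ (zero if $k=1$) can only decrease this quantity. So (6), with $\ell=2k$ and $s=1/2$, gives

$$
\mathbb E[S^{-1}]\ge\prod_{i=0}^{k-1}\frac{m+2i}{m+2i+1}\ge(1+1/m)^{-k}\ge e^{-a}.
$$

**The upper bound for $r<n$.** Here $k<m$. Apply (6) with $\ell=k+1$ and $s=-k/2$. Then use the duplication formula $\Gamma(\frac z2)\Gamma(\frac{z+1}2)=2^{1-z}\sqrt\pi\,\Gamma(z)$ at $z=m-k$ and at $z=m$:

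$$
\mathbb E[S^k]
=\frac{\Gamma(\frac{m-k}2)\,\Gamma(\frac{m+k+1}2)}{\Gamma(\frac m2)\,\Gamma(\frac{m+1}2)}
=\frac{2^k\,\Gamma(m-k)}{\Gamma(m)}\cdot\frac{\Gamma(\frac{m-k+1}2+k)}{\Gamma(\frac{m-k+1}2)}
=\prod_{i=1}^k\Big(1+\frac{i}{m-k-1+i}\Big).
$$

Because $m-k-1\ge0$, the fraction in the product is nondecreasing in $i$. It is thus at most $(k+1)/m$, its value at $i=k+1$. Therefore $\mathbb E[S^k]\le e^{a(k+1)}$.

Fix $x$ and set $\gamma=2/(k+1)$. For $z>0$ define

$$
\phi(z)=f_k\big(xz^{-1/(k+1)}\big)=C_k\,z\,(z^\gamma+u)^{-1/\gamma}.
$$

The derivative $\phi'(z)=C_ku(z^\gamma+u)^{-1-1/\gamma}$ is nonnegative and nonincreasing, so $\phi$ is nondecreasing and concave. Since $S^2\ge S^{k\gamma}$, Equation (5) and Jensen's inequality give

$$
h(x)\le\mathbb E\,\phi(S^k)\le\phi\big(\mathbb E[S^k]\big)\le\phi\big(e^{a(k+1)}\big)=f_k(e^{-a}x).
$$

**The case $r\ge n$.** Now $k\ge m$, so $\mathbb E[S^k]=\infty$. By (5) and Fatou's lemma,

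$$
\frac{h(x)}{f_k(x)}=\mathbb E\Big[S^k\Big(\frac{1+u}{S^2+u}\Big)^{(k+1)/2}\Big]\longrightarrow\infty
\qquad\text{as }|x|\to\infty.
$$

On the other hand, $e^af_k(e^{-a}x)/f_k(x)\le e^{a(k+2)}$ for every $x$. So the upper bound fails for all large $|x|$. ∎
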